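\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\matn}{\mathcal{N}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Coherent multiple-antenna block-fading channels: dispersion and
third-order term without a peak-power constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the best codes of a given length for the multiple-antenna
Gaussian channel with isotropic block fading known to the receiver. Collins and
Polyanskiy found the dispersion of this channel for error probabilities below
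$1/2$, but their converse covers only codes of restricted peak power, and their
remainder is $o(\sqrt n)$. We remove the restriction and show that the remainder
is $\frac12\log n+O(1)$, for both average and maximal probability of error. We
also obtain the dispersion in closed form for every antenna configuration. For
rank-1 fading, a random orthonormal frame with a chi-distributed radius attains
the orthogonal-design bound in all dimensions, which refutes a conjecture of
Collins and Polyanskiy.

The expansion extends to error probabilities above $1/2$, except for rank-1
fading with at least two transmit antennas and coherence time at least two.
There we prove that the remainder is $O(\sqrt n/(\log n)^{1/4})$. This cannot be
improved by more than a power of $\log n$: for example, on the $2\times1$ Rayleigh
channel the remainder is at least $\sqrt n/(\log n)^{O(1)}$.
\end{abstract}

\section{Introduction}

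Let $M^*(n,\epsilon)$ be the largest number of messages that $n$ uses of a channel
can carry with error probability $\epsilon$. For many memoryless channels,
\begin{equation}\label{eq:normal}
\log M^*(n,\epsilon)=nC-\sqrt{nV}\,Q^{-1}(\epsilon)+O(\log n),
\end{equation}
where $C$ is the capacity, $V$ is the dispersion and $Q$ is the standard Gaussian
tail function~\cite{Strassen,PPV}. When the remainder can be identified, it is
most often $\frac12\log n+O(1)$.

For the coherent multiple-antenna block-fading channel, the capacity goes back to
Telatar~\cite{Telatar}. Collins and Polyanskiy~\cite{CP}, whose paper is the
closest to ours, obtained the first two terms of~\eqref{eq:normal} for
$\epsilon<1/2$. They left three matters open. Their converse requires every
block of every codeword to have norm $o(n^{1/4})$. Their remainder is only
$o(\sqrt n)$. Finally, when the fading matrix has rank 1, their dispersion involves
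an optimization over inputs, which they solved in the dimensions that admit a
full-rate orthogonal design. We settle all three matters, and we also treat
$\epsilon\ge1/2$.

Other related work is as follows. The single-antenna coherent channel was analyzed
in~\cite{PV}, and a non-asymptotic achievability bound for several antennas
appears in~\cite{BB}. The term $\frac12\log n$ is known for most discrete memoryless
channels~\cite{Thesis,TTdmc,Moulin} and for the additive white Gaussian noise
(AWGN) channel~\cite{PPV,TTawgn}; for cost constraints see~\cite{KV}. A
remainder of order $n^{1/3}$ can occur for discrete channels of zero dispersion
when $\epsilon>1/2$~\cite{PPV}. The large remainder that we exhibit occurs at
positive dispersion.

Section~\ref{sec:main} gives the model and the theorems.
Section~\ref{sec:prelim} computes the moments of the information density and
introduces the functions of the input that a receiver can estimate without bias.
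Sections~\ref{sec:ach} and~\ref{sec:conv} contain the achievability and converse
bounds. Section~\ref{sec:rank1} treats rank-1 fading, and
Section~\ref{sec:disc} discusses consequences and open questions.

\section{Main Results}\label{sec:main}

\subsection{Channel Model}

We use the real-valued model of~\cite{CP}, with $n_t$ transmit antennas, $n_r$
receive antennas and coherence time $T$:
\[
Y_j=H_jX_j+Z_j,\qquad j=1,\dots,n.
\]
Here $X_j\in\R^{n_t\times T}$, and the noise has i.i.d.\ $\matn(0,1)$ entries. The
$n_r\times n_t$ matrices $H_j$ are i.i.d., independent of the message and the
noise, and known to the decoder. Their law is invariant under multiplication by
orthogonal matrices on either side. Logarithms are natural and $\|\cdot\|$ is
the Frobenius norm. We assume
\[
\PP[H\ne0]>0,\qquad \E[\log^3(1+\|H\|)]<\infty .
\]
The only constraint on a codeword is $\sum_j\|x_j\|^2\le nTP$, where $P>0$.
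Let $M^*(nT,\epsilon,P)$ be the largest size of a code with error probability
at most $\epsilon$. We prove upper bounds for average error and lower bounds for
maximal error, so every theorem holds under both criteria.

Throughout,
\[
\rho=P/n_t,\qquad k=\min(n_t,T),\qquad d=\max(n_t,T),\qquad q=Q^{-1}(\epsilon).
\]
Let $\Lambda_1\ge\Lambda_2\ge\cdots$ be the $\min(n_t,n_r)$ singular values of $H$.
The capacity is $C=\E[C_H]$, where $C_H=\frac12\sum_r\log(1+\rho\Lambda_r^2)$. It
is achieved by Telatar's input, which has i.i.d.\ $\matn(0,\rho)$ entries. Write
$W_x$ for the law of the output of one block given the input $x$, and $P^*$ for
the output law under Telatar's input. Put
\[
i(x;\cdot)=\log\frac{dW_x}{dP^*},\qquad v(x)=\Var_{W_x}\big(i(x;\cdot)\big).
\]
Let $V_{\min}$ and $V_{\max}$ be the minimum and maximum of $\frac1T\E[v(X)]$ over
all capacity-achieving input distributions (caids). Set $V_\epsilon=V_{\min}$ for
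$\epsilon\le1/2$ and $V_\epsilon=V_{\max}$ for $\epsilon>1/2$. Our subject is the
remainder
\[
\Delta_n=\log M^*(nT,\epsilon,P)-nTC+\sqrt{nTV_\epsilon}\,Q^{-1}(\epsilon).
\]
The letters $K$ and $c$ denote positive constants that may change from line to
line. Unless stated otherwise they depend only on the channel, $P$ and $\epsilon$.

\subsection{Statement of Main Theorems}

Call the parameters \emph{exceptional} if all three of the following hold:
$\epsilon>1/2$, $\rank H\le1$ almost surely, and $k\ge2$.

\begin{theorem}\label{th:main}
Let $0<\epsilon<1$. If the parameters are not exceptional, and in particular
whenever $\epsilon\le1/2$,
\[
\log M^*(nT,\epsilon,P)=nTC-\sqrt{nTV_\epsilon}\,Q^{-1}(\epsilon)+\tfrac12\log n+O(1).
\]
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{th:ach}. For the upper bound apply
Theorem~\ref{th:conv}(i), with $w=v$ if $\PP[\rank H>1]>0$
(Proposition~\ref{pr:rank2}) and with $w=w_0$ otherwise
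(Proposition~\ref{pr:rank1}).
\end{proof}

To state the dispersion, let $V_{AWGN}(y)=\frac12(1-(1+y)^{-2})$ and
$c_r=\Lambda_r^2/(1+\rho\Lambda_r^2)$, and put
\[
V_0=T\Var(C_H)+\sum_r\E[V_{AWGN}(\rho\Lambda_r^2)],\quad
\eta_1=\frac12\sum_r\E[c_r^2],\quad \eta_2=\frac12\Big(\sum_r\E[c_r]\Big)^2 .
\]

\begin{theorem}\label{th:disp}
For all $n_t$, $n_r$ and $T$,
\[
V_{\min}=V_0+\rho^2\Big(\eta_1-\frac{k_0}{n_t}\eta_2\Big),\qquad
k_0=\begin{cases}1&\text{if }\PP[\rank H>1]>0,\\ \min(n_t,T)&\text{otherwise.}\end{cases}
\]
We have $V_{\max}=V_{\min}$ unless $\rank H\le1$ a.s.\ and $k\ge2$. For rank-1
fading, the quantity
$v^*(n_t,T)=\frac1{2\rho^2}\max_{\mathrm{caids}}\Var(\|X\|^2)$ of~\cite{CP}
equals $n_tT\min(n_t,T)$ in all dimensions.
\end{theorem}
\begin{proof} See Propositions~\ref{pr:rank2} and~\ref{pr:rank1}. \end{proof}

\begin{remark}
The formula with $k_0=1$ is~\cite[Theorem 2]{CP}. The bound
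$v^*\le n_tT\min(n_t,T)$, with equality when a full-rate orthogonal design exists,
is~\cite[Theorem 5]{CP}. What is new is equality in all other dimensions.
\end{remark}

One would expect Theorem~\ref{th:main} to hold with no exceptions. The next
result shows that it does not, although $V_\epsilon$ is always the dispersion.

\begin{theorem}\label{th:exc}
For exceptional parameters and all large $n$,
\[
\tfrac12\log n-K\le\Delta_n\le K\sqrt n/(\log n)^{1/4}.
\]
If moreover $k=2$ and $\E[\exp(\|H\|^\alpha)]<\infty$ for some $\alpha>0$, then for
all large $n$,
\[
\Delta_n\ge\sqrt n/(\log n)^{K}.
\]
\end{theorem}
\begin{proof} See Section~\ref{sec:excproof}. \end{proof}

\section{Preliminary results}\label{sec:prelim}

\subsection{Known results}

We take the following from~\cite[Section III-A and Theorem 6]{CP}. Every caid
induces the output law $P^*$ and satisfies
\begin{equation}\label{eq:caid}
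u^\top Xu'\sim\matn(0,\rho)\quad\text{for all unit vectors }u\in\R^{n_t},\ u'\in\R^T .
\end{equation}
If $\rank H\le1$ a.s., then~\eqref{eq:caid} is also sufficient for $X$ to be a caid.

Thus a caid has Gaussian entries. It has all moments, $\E\|X\|^2=TP$, and
$\Var(\|X\|^2)>0$ because $\|X\|$ is unbounded. The set of caids is weakly compact
and polynomials are uniformly integrable over it, so $V_{\min}$ and $V_{\max}$ are
attained.

We use two classical inequalities. The first is the Berry--Esseen theorem. If a sum
of independent random variables has variance $\sigma^2$, and their third absolute
central moments add up to $m_3$, then the distribution function of the
standardized sum is within $m_3/\sigma^3$ of $\Phi=1-Q$. The second is Esseen's
concentration inequality~\cite[Lemma 7.17]{TaoVu}. If a random vector
$\Sigma\in\R^2$ has characteristic function $\phi$, then for each $\delta>0$ there
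is a constant $K_\delta$, depending only on $\delta$, with
\begin{equation}\label{eq:esseen}
\sup_z\PP[\|\Sigma-z\|\le1]\le K_\delta\int_{\|t\|\le\delta}|\phi(t)|\,dt .
\end{equation}

\subsection{Information density and its moments}

By isotropy we may realize $H$ through a singular value decomposition whose right
singular vectors $e_1,\dots,e_{n_t}$ form a Haar-distributed orthonormal basis,
independent of the singular values. We include this decomposition in the output
$O$ of a block. This can only strengthen a converse. It does not change $i$, which
depends only on $(x,Y,H)$, and our decoders will use only $i$.

After a rotation, the informative rows of the output are
$Y_r=\Lambda_re_r^\top x+Z_r$. Comparing Gaussian densities gives
\begin{equation}\label{eq:i}
i(x;O)=TC_H+\frac12\sum_r\Big(c_r\|e_r^\top x\|^2
+\frac{2\Lambda_r}{1+\rho\Lambda_r^2}\langle e_r^\top x,Z_r\rangle-\rho c_r\|Z_r\|^2\Big).
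\end{equation}
For $n$ blocks, $i(x^n;O^n)=\sum_ji(x_j;O_j)$. Put $\xi_r=\|e_r^\top x\|^2-T\rho$
and $s(x)=\E[\xi_1]=\|x\|^2/n_t-T\rho$. The following is a convenient form of the
computation in~\cite[Section III-C]{CP}.

\begin{lemma}\label{le:mom}
There are constants $\lambda>0$, $\beta$ and $\beta'$, with $\beta'=0$ if
$\rank H\le1$ a.s., such that for every $x$
\begin{align}
\E_x[i]&=TC+\lambda(\|x\|^2-TP),\label{eq:mean}\\
v(x)&=TV_0+\beta s(x)+\frac{\eta_1}2\E[\xi_1^2]+\beta'\E[\xi_1\xi_2]-\frac{\eta_2}2s(x)^2.\label{eq:v}
\end{align}
Moreover $c\le v(x)\le K(1+\|x\|^4)$ and $\E_x|i-\E_xi|^3\le K(1+\|x\|^6)$.
\end{lemma}
\begin{proof}
Given the fading, \eqref{eq:i} has mean $TC_H+\frac12\sum_rc_r\xi_r$ and variance
\[
\sum_r\Big(TV_{AWGN}(\rho\Lambda_r^2)+\frac{\Lambda_r^2\,\xi_r}{(1+\rho\Lambda_r^2)^2}\Big)
\ \ge\ \frac{T\rho^2}2\sum_rc_r^2 .
\]
The $\xi_r$ are exchangeable and independent of the singular values. This
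gives~\eqref{eq:mean} with $\lambda=\frac1{2n_t}\sum_r\E[c_r]$. The law of total
variance gives $v\ge c$ and~\eqref{eq:v}, with
$\beta'=\frac14\sum_{r\ne r'}\E[c_rc_{r'}]$. The upper bounds hold because
$\E[C_H^3]<\infty$ and the coefficients in the sum in~\eqref{eq:i} are bounded.
\end{proof}

\subsection{Observable functions of the input}

\begin{defn}
A function $w$ on $\R^{n_t\times T}$ is \emph{observable}, with parameters
$(\Gamma,\nu)$, if there is a statistic $g(O)$ such that, for every input $x$,
\[
\E_x[g]=w(x),\qquad |g|\le\Gamma(1+\|x\|+\|Z\|)^\nu .
\]
We write $\bar w=\E_{P^*}[g]$.
\end{defn}

Observable functions form a vector space containing the constants, and
$\E[w(X)]=\bar w$ for every caid. The basic examples are
\[
p_l(x)=\E\|e_1^\top x\|^{2l},\qquad l=0,1,\dots
\]
By Jensen's inequality, $\|x\|^{2l}\le n_t^lp_l(x)$.

\begin{lemma}\label{le:obs}
For $l\ge1$, $p_l$ is observable with parameters $((Kl)^l,2l)$. If
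$\PP[\rank H>1]>0$, then $x\mapsto\E[\xi_1\xi_2]$ is observable too.
\end{lemma}
\begin{proof}
Take $m=1$ for the first claim and $m=2$ for the second. Choose $\lambda_0>0$ with
$\pi_0=\PP[\Lambda_m\ge\lambda_0]>0$. For a real polynomial $p$ in $m$ row vectors set
\[
g=\frac{1\{\Lambda_m\ge\lambda_0\}}{\pi_0}\,
\E'\Big[p\Big(\Big(\frac{Y_r+\sqrt{-1}\,Z_r'}{\Lambda_r}\Big)_{r\le m}\Big)\Big],
\]
where $\E'$ averages over an independent copy $Z'$ of the noise. This is real,
since $Z'$ is symmetric. Every positive integer power of a circular complex Gaussian has
mean zero, so $\E_x[g]=\E[p((e_r^\top x)_{r\le m})]$. For $p(y)=(\sum_ty_t^2)^l$ we have
\[
|g|\le\pi_0^{-1}\E'\big(\|x\|+(\|Z\|+\|Z'\|)/\lambda_0\big)^{2l}
\le(Kl)^l(1+\|x\|+\|Z\|)^{2l}.
\]
The bound for $m=2$ is obtained in the same way.
\end{proof}

\begin{proposition}\label{pr:rank2}
If $\PP[\rank H>1]>0$, then $v$ is observable and
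$V_{\min}=V_{\max}=\bar v/T=V_0+\rho^2(\eta_1-\eta_2/n_t)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:obs}, $s$, $\E[\xi_1^2]$ and $\E[\xi_1\xi_2]$ are observable.
Since $\sum_{r\le n_t}\xi_r=n_ts(x)$, we have
$n_ts^2=\E[\xi_1^2]+(n_t-1)\E[\xi_1\xi_2]$, so $s^2$ is observable as well. Under
Telatar's input these four functions have means $0$, $2T\rho^2$, $0$ and
$2T\rho^2/n_t$. Substitute in~\eqref{eq:v}.
\end{proof}

\section{Achievability}\label{sec:ach}

We draw codewords from a caid conditioned on a thin shell, as in cost-constrained
random coding~\cite{SMG14}. The conditioning costs a factor $\sqrt n$. A
two-dimensional concentration bound recovers this factor and gains a second one.
Local bounds of this kind are used for discrete channels
in~\cite[Section 3.4.5]{Thesis} and~\cite{SMG15}.

\begin{theorem}\label{th:ach}
For every caid $P_X$ and every $0<\epsilon<1$, under maximal error,
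\[
\log M^*(nT,\epsilon,P)\ge nTC-q\sqrt{n\,\E[v(X)]}+\tfrac12\log n-O(1).
\]
\end{theorem}

The proof rests on two lemmas. The first is stated for general inputs because we
use it again in Section~\ref{sec:rank1}.

\begin{lemma}\label{le:shell}
Suppose $\E\|X\|^2=TP$, $\Var(\|X\|^2)\ge c_0>0$ and $\E\|X\|^8\le K_0$. Let
$v_X=\E[v(X)]$. There is $K$, depending on $P_X$ only through $c_0$ and $K_0$, such
that for $n\ge K$ the following holds. There is a set $F_n$ with
$P_X^n[F_n]\ge n^{-1/2}$ whose elements satisfy $nTP-K\le\|x^n\|^2\le nTP$ and
\begin{equation}\label{eq:clt}
\sup_\gamma\Big|W_{x^n}[i\le\gamma]-\Phi\Big(\frac{\gamma-nTC}{\sqrt{nv_X}}\Big)\Big|\le\frac K{\sqrt n}.
\end{equation}
\end{lemma}
\begin{proof}
By Berry--Esseen there is $L$ such that the shell $nTP-L\le\|X^n\|^2\le nTP$ has
probability at least $2/\sqrt n$. Split the indices into two halves. By
Berry--Esseen again, given the blocks in either half, the shell has conditional
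probability at most $K_1/\sqrt n$.

Call a half bad if, over that half, $|\sum(v(X_j)-v_X)|>L'\sqrt n$ or
$\sum\|X_j\|^6>L'n$. By the inequalities of Chebyshev and Markov, for large $L'$
each half is bad with probability at most $1/(2K_1)$. Let $F_n$ be the part of the
shell where neither half is bad. Then $P_X^n[F_n]\ge n^{-1/2}$.

For $x^n\in F_n$, Lemma~\ref{le:mom} shows that $i(x^n;O^n)$ has mean $nTC+O(1)$,
variance $nv_X+O(\sqrt n)$ and $m_3=O(n)$. Since $v_X\ge c$, this gives~\eqref{eq:clt}.
\end{proof}

\begin{lemma}\label{le:pair}
Let $P_X$ be a caid invariant under $X\mapsto-X$. There is a set $\mathcal G_n$ of
outputs with $P^{*n}[\mathcal G_n^c]\le e^{-cn}$ such that, for all
$o^n\in\mathcal G_n$ and all real $y$,
\[
P_X^n\big[X^n\in F_n,\ i(X^n;o^n)\ge y\big]\le Ke^{-y}/n .
\]
Here $c$ and $K$ may depend on $P_X$.
\end{lemma}
\begin{proof}
Since $P_X$ induces $P^*$, the posterior $P_o(dx)=e^{i(x;o)}P_X(dx)$ is a
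probability measure for $P^*$-almost every $o$. It is equivalent to $P_X$.

We claim that for almost every $o$ with $\Lambda_1>0$, the vector
$(\|X\|^2,i(X;o))$ is not concentrated on a line. Suppose that
$\alpha_1\|X\|^2+\alpha_2\,i(X;o)$ is a.s.\ constant. By symmetry its odd part
$\alpha_2\sum_r\Lambda_r\langle Y_r,e_r^\top X\rangle$ vanishes a.s. By~\eqref{eq:caid},
the values of $Y$ for which this sum vanishes a.s.\ form a proper subspace.
So $\alpha_2=0$ for almost every $o$. Then $\alpha_1=0$, because $\Var(\|X\|^2)>0$.

For such $o$, let $\phi_o$ be the characteristic function of this vector under
$P_o$, and let $\Xi$ be the difference of two independent copies of the vector. For
$\|t\|\le\delta$,
\[
1-|\phi_o(t)|^2=\E[1-\cos\langle t,\Xi\rangle]\ge\tfrac13\E\big[\langle t,\Xi\rangle^2;\ \|\Xi\|\le1/\delta\big],
\]
and the right side is a positive definite form once $\delta$ is small. Hence for some
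fixed $\delta>0$ the set of $o$ satisfying $|\phi_o(t)|\le e^{-\delta\|t\|^2}$ for all
$\|t\|\le\delta$ has $P^*$-probability $\pi_1>0$.

Let $\mathcal G_n$ consist of the outputs for which all the posteriors are defined
and at least $\pi_1n/2$ blocks lie in this set. Hoeffding's inequality bounds
$P^{*n}[\mathcal G_n^c]$. For $o^n\in\mathcal G_n$, \eqref{eq:esseen} shows that under
$\prod_jP_{o_j}$ the vector $(\|X^n\|^2,i(X^n;o^n))$ lies in any given unit disc with
probability at most $K/n$. On $F_n$ its first coordinate lies in an interval of
bounded length. Changing measure to the posterior and splitting according to
$i\in[y+j,y+j+1)$ bounds the required probability by $\sum_{j\ge0}e^{-y-j}K/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ach}]
Mixing $X$ with $-X$ gives a caid with the same $v_X$, so assume that $P_X$ is symmetric.
Fix $\gamma>0$ and let $M=\lfloor\sqrt n\,e^\gamma\rfloor$. Draw $2M$ independent
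codewords $x^n(m)$ from $P_X^n[\,\cdot\,|F_n]$, and decode by maximizing $i$. The
error probability of message $m$ is at most $W_{x^n(m)}[i\le\gamma]+\delta_m$, where
\[
\delta_m=W_{x^n(m)}\big[\gamma<i(x^n(m);O^n)\le i(x^n(m');O^n)\text{ for some }m'\ne m\big].
\]
The codeword law is at most $\sqrt n\,P_X^n$, so the output law is at most
$\sqrt n\,P^{*n}$. Lemma~\ref{le:pair} and the union bound give
\[
\E[\delta_m]\le\sqrt n\,e^{-cn}+2M\sqrt n\,\frac Kn\,\E[e^{-i};\ i>\gamma].
\]
By~\eqref{eq:clt}, $i$ falls in any unit interval with probability at most
$K/\sqrt n$, so the last expectation is at most $Ke^{-\gamma}/\sqrt n$. Thus
$\E[\delta_m]\le K_2/\sqrt n$, with $K_2$ independent of $\gamma$.

Some codebook therefore has $M$ codewords with $\delta_m\le2K_2/\sqrt n$. Keep
only these. Take $\gamma=nTC-q\sqrt{nv_X}-K_3$ with $K_3$ large. Then~\eqref{eq:clt}
gives $W_{x^n}[i\le\gamma]\le\epsilon-2K_2/\sqrt n$ throughout $F_n$, so each
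remaining message has error probability at most $\epsilon$.
\end{proof}

\section{Converse}\label{sec:conv}

Two kinds of codewords cause difficulty: those with a few very energetic blocks,
and those whose conditional variance is unusually favorable. We handle both with a
single auxiliary measure. Mixtures of product measures are used for discrete channels
in~\cite{Hayashi,TTdmc}. Here two products suffice. Each factor is a small tilt of
$P^*$ by observable statistics, plus a wide Gaussian of weight $1/n$.

\begin{theorem}\label{th:conv}
Let $0<\epsilon<1$. Let $w$ be observable, with $\bar w>0$ and
$q\,(v(x)-w(x))\ge0$ for all $x$.
\begin{enumerate}
\item[(i)] Under average error,
\[
\log M^*(nT,\epsilon,P)\le nTC-q\sqrt{n\bar w}+\tfrac12\log n+O(1).
\]
\item[(ii)] Suppose $w$ depends on $n$, with $c\le\bar w\le K$, $\Gamma=n^{o(1)}$ and
$\nu\le2\sqrt{\log n}$. Then the same bound holds with $n^{o(1)}$ in place of $O(1)$.
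\end{enumerate}
\end{theorem}

\begin{proof}
We first prove (i), allowing constants to depend on $w$.

\emph{Step 1: the auxiliary measure.}
Let $g$ be a statistic for $w-\bar w$. Fix an integer $l\ge\max(\nu,3)$ and let $f$ be
a statistic for $1+n_t^lp_l$, so that $\E_x[f]\ge1+\|x\|^{2l}$. Put
$\theta=-q/\sqrt{\bar w}$. For a constant $A$ to be chosen, define
\[
\zeta_0=\frac Anf,\qquad \zeta_1=\frac\theta{\sqrt n}\,g+\frac Anf .
\]
Let $\tilde P$ be the output law for an input with i.i.d.\ $\matn(0,n\rho)$ entries, and set
\[
\Pi_b=(1+\zeta_b+\zeta_b^2)P^*+\frac1n\tilde P\quad(b=0,1),\qquad
\Pi=\Pi_0^{n}+\Pi_1^{n}.
\]
These are positive measures. Since $\E_{P^*}[g]=0$, each $\Pi_b$ has mass
$1+O(1/n)$, so $\Pi$ has mass $O(1)$. Let $\gamma=nTC-q\sqrt{n\bar w}$. We shall show
that, for large $n$, every codeword satisfies
\begin{equation}\label{eq:goal}
W_{x^n}\Big[\log\frac{dW_{x^n}}{d\Pi}>\gamma\Big]\le1-\epsilon-\frac2{\sqrt n}.
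\end{equation}
In Steps 2 and 3 the constants do not depend on $A$ or on the codeword. The
threshold for ``large $n$'' may depend on $A$.

\emph{Step 2: energetic blocks.}
Let $K_1=n_tT+10$ and $J=\{j:\|x_j\|^2>(K_1/\lambda)\log n\}$. Put $x_j'=0$ for
$j\in J$ and $x'_j=x_j$ otherwise. Let $O_j'$ be the output for $x_j'$ with the same
fading and noise as $O_j$.

The event $\mathcal E=\{\max_j\|Z_j\|^2\le8\log n\}$ has probability $1-O(1/n)$.
Since $\|x'_j\|^2=O(\log n)$, the values of $f(O_j')$ and $g(O_j')$ on $\mathcal E$ are
bounded by a power of $\log n$. So are their first three absolute moments. In
particular, $|\zeta_b(O_j')|\le1$ on $\mathcal E$ for large $n$. Define
\[
U_j=i(x_j';O_j')-\zeta_b(O_j').
\]
For $j\notin J$, the inequality $1+\zeta+\zeta^2\ge e^\zeta$ for $|\zeta|\le1$ gives
$\log\frac{dW_{x_j}}{d\Pi_b}(O_j)\le U_j$ on $\mathcal E$.

For $j\in J$ we use $\Pi_b\ge\tilde P/n$. Dropping the block index,
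\begin{align*}
\log\frac{dW_x}{d\tilde P}(O)
&=\sum_r\Big(\frac T2\log(1+n\rho\Lambda_r^2)+\frac{\|Y_r\|^2}{2(1+n\rho\Lambda_r^2)}-\frac12\|Z_r\|^2\Big)\\
&\le i(0;O')+\frac{n_tT}2\log n+\frac{\|x\|^2}{n\rho}+\|Z\|^2 .
\end{align*}
Here we used $\|Y_r\|^2\le2\Lambda_r^2\|e_r^\top x\|^2+2\|Z_r\|^2$ and
$i(0;O')\ge TC_H-\frac12\sum_r\|Z_r\|^2$. The power constraint gives
$\|x\|^2/(n\rho)\le n_tT$. Hence on $\mathcal E$, for either $b$ and large $n$,
\begin{equation}\label{eq:dom}
\log\frac{dW_{x^n}}{d\Pi}(O^n)\le\sum_jU_j+K_1|J|\log n .
\end{equation}
The last term is paid for by the energy we removed. Indeed, by~\eqref{eq:mean},
\begin{equation}\label{eq:paid}
\sum_j\E[i(x_j';O_j')]\le nTC-K_1|J|\log n .
\end{equation}

\emph{Step 3: normal approximation.}
Let $\hat v$, $\hat w$ and $\hat m$ be the averages over $j$ of $v(x_j')$, $w(x_j')$ and
$1+\|x_j'\|^{2l}$. Note that $\hat m\ge1$ is bounded by a power of $\log n$.
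Choose $b=1$ if $\theta(\hat w-\bar w)>0$, and $b=0$ otherwise. By~\eqref{eq:paid},
the mean $\mu$ of $\sum_jU_j$ satisfies
\begin{equation}\label{eq:mu}
\mu+K_1|J|\log n\le nTC-\sqrt n\,[\theta(\hat w-\bar w)]^+-A\hat m .
\end{equation}
The hypothesis gives $-q\hat v\le-q\hat w$, so
\begin{equation}\label{eq:root}
-q\big(\sqrt{\hat v}-\sqrt{\bar w}\big)=\frac{-q(\hat v-\bar w)}{\sqrt{\hat v}+\sqrt{\bar w}}
\le[\theta(\hat w-\bar w)]^+ .
\end{equation}
Next, $\sum_j\E[\zeta_b(O_j')^2]\le K\hat m+o(1)$ and $\E|\zeta_b(O_j')|^3=o(1)$. Let
$\sigma^2$ be the variance of $\sum_jU_j$, and $m_3$ the sum of the third absolute central
moments. The triangle inequality in $L^2$ and Lemma~\ref{le:mom} give
\[
\big|\sigma-\sqrt{n\hat v}\big|\le K\hat m,\qquad
cn\le\sigma^2\le Kn\hat m,\qquad m_3\le Kn\hat m .
\]
In particular $m_3/\sigma^3\to0$. Put $z=Q^{-1}(\epsilon+m_3/\sigma^3+3/\sqrt n)$. By
Berry--Esseen,
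\[
\PP\Big[\sum_jU_j>\mu-\sigma z\Big]\le1-\epsilon-\frac3{\sqrt n}.
\]
Since $Q^{-1}$ is Lipschitz near $\epsilon$,
\[
-\sigma z\le-q\sigma+K\Big(\frac{m_3}{\sigma^2}+\frac\sigma{\sqrt n}\Big)
\le-q\sqrt{n\hat v}+K_2\hat m .
\]
Now choose $A=K_2$. The last display, \eqref{eq:mu} and~\eqref{eq:root} give
$\mu-\sigma z+K_1|J|\log n\le\gamma$. Together with~\eqref{eq:dom} and
$\PP[\mathcal E^c]=O(1/n)$, this proves~\eqref{eq:goal}.

\emph{Step 4: counting codewords.}
Consider a code with $M$ codewords and disjoint decoding sets $\mathcal D_m$.
By~\eqref{eq:goal},
\[
1-\epsilon\le\frac1M\sum_mW_{x^n(m)}[\mathcal D_m]
\le1-\epsilon-\frac2{\sqrt n}+\frac{e^\gamma}M\sum_m\Pi[\mathcal D_m].
\]
So $M\le\sqrt n\,e^\gamma$ times the mass of $\Pi$, which proves (i).

For (ii), take $A=0$. The values of $g(O'_j)$ on $\mathcal E$, and the first three
absolute moments of $g$ under $W_{x_j'}$ or $P^*$, are at most
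$K(1+\Gamma)^3(K\log n)^{3\nu}=n^{o(1)}$. Thus Step 2 is unchanged, and the error
terms of Step 3 are $n^{o(1)}$ in place of $K\hat m$. This gives~\eqref{eq:goal} with
$\gamma$ increased by $n^{o(1)}$. The mass of $\Pi$ is at most $\exp(n^{o(1)})$, and
Step 4 finishes the proof.
\end{proof}

\section{The rank 1 case}\label{sec:rank1}

Throughout this section $\rank H\le1$ a.s. The function $v$ need not be observable
now, and the obstruction is
\[
D(x)=\|xx^\top\|^2-\|x\|^4/k .
\]
We have $D\ge0$, with equality exactly when the $k$ singular values of $x$ coincide.
The fourth moments of a uniform unit vector give
\begin{equation}\label{eq:p2}
n_t(n_t+2)\,p_2(x)=\|x\|^4+2\|xx^\top\|^2=\frac{k+2}k\|x\|^4+2D(x).
\end{equation}

\subsection{The dispersion-optimal input}

Let $S$ be Haar distributed on the $n_t\times T$ matrices whose $k$ singular values
all equal 1. Let $R^2\sim\chi^2_d$ be independent of $S$, with $R\ge0$, and put
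\begin{equation}\label{eq:frame}
X^\circ=\sqrt\rho\,R\,S .
\end{equation}
Haar frames are familiar from non-coherent communication~\cite{MH}. It was observed
in~\cite[Section VI-B]{CP} that an input attaining the bound on $v^*$ must be a
random multiple of a frame.

\begin{proposition}\label{pr:rank1}
We have $v=w_0+\kappa D$, where $\kappa>0$ and $w_0$ is a linear combination of
$1,p_1,p_2$. The input $X^\circ$ is a caid, and
\[
TV_{\min}=\bar w_0=TV_0+T\rho^2(\eta_1-k\eta_2/n_t),\qquad v^*(n_t,T)=n_tTk .
\]
If $k=1$, then $v=w_0$ and $V_{\max}=V_{\min}$.
\end{proposition}
\begin{proof}
In~\eqref{eq:v} we have $\beta'=0$. The only term not visibly in the span of
$1,p_1,p_2$ is $-\eta_2\|x\|^4/(2n_t^2)$. Eliminating it by~\eqref{eq:p2} gives the
decomposition, with $\kappa=k\eta_2/((k+2)n_t^2)$.

If $n_t\le T$ and $u$ is a unit vector, then $u^\top S$ is uniform on the unit sphere of
$\R^T$. Hence $u^\top X^\circ\sim\matn(0,\rho I_T)$, and~\eqref{eq:caid} holds. If
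$n_t>T$, argue with the transpose.

Every caid has $\E[v(X)]=\bar w_0+\kappa\,\E[D(X)]$, and $D(X^\circ)=0$. So $X^\circ$
attains $V_{\min}$. By~\eqref{eq:p2} it also maximizes $\Var(\|X\|^2)$. Since
$\|X^\circ\|^2=\rho kR^2$, this variance is $2\rho^2k^2d=2\rho^2n_tTk$. Under $X^\circ$
the means of $s$, $\xi_1^2$ and $s^2$ are therefore $0$, $2T\rho^2$ and $2T\rho^2k/n_t$,
and~\eqref{eq:v} gives $\bar w_0$. Finally, $D\equiv0$ when $k=1$.
\end{proof}

This completes the proofs of Theorems~\ref{th:main} and~\ref{th:disp}.

\subsection{Inputs with matched moments}

From now on $k\ge2$. Let $D^*$ be the maximum of $\E[D(X)]$ over caids, so that
$TV_{\max}=\bar w_0+\kappa D^*$. Telatar's input shows that $D^*>0$.

For $N\ge6$, let $\mathcal P_N$ be the set of input laws that are invariant under
orthogonal multiplication on both sides and satisfy $\E[p_l(X)]=\bar p_l$ for
$l\le N$. For an invariant law, this says that $u^\top Xu'$ has the first $2N$
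moments of $\matn(0,\rho)$, for all unit vectors $u,u'$. Put
\[
D_N=\sup_{\mathcal P_N}\E[D(X)] .
\]
Symmetrizing a law changes neither $\E[p_l(X)]$ nor $\E[D(X)]$, so $D_N\ge D^*$.
Since $D\le n_t^2p_2$, the $D_N$ are bounded.

Theorem~\ref{th:exc} will follow from bounds on the gap $D_N-D^*$. We begin with
an instance of the classical duality for moment problems~\cite{Isii}.

\begin{lemma}\label{le:dual}
There is $\psi_N=\sum_{l=0}^N\alpha_lp_l$ with $\psi_N\ge D$, $\bar\psi_N=D_N$ and
$|\alpha_l|\le e^{KN}$.
\end{lemma}
\begin{proof}
The vectors $(\E[p_l(X)])_{1\le l\le N}$ form a convex set, and $(\bar p_l)$ is in its
interior. Otherwise some nontrivial combination of $1,p_1,\dots,p_N$ would be a nonzero
nonnegative polynomial with zero mean under Telatar's input, which is impossible.
The supremum of $\E[D(X)]$ given this vector is a finite concave function, so it has a
supporting affine function at $(\bar p_l)$. Evaluating at point masses gives $\psi_N$.

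The polynomial
\begin{equation}\label{eq:h}
h(y)=\psi_N(\sqrt y\,S)=\sum_l\alpha_l\,p_l(S)\,y^l
\end{equation}
does not depend on $S$ and is nonnegative for $y\ge0$. Since $X^\circ$ is a caid,
$\E[h(\rho R^2)]=D_N\le K$. Hence $\int_1^2h\le K$. Expanding in the Legendre
polynomials of $[1,2]$ bounds the coefficients of $h$ by $e^{KN}$. Finally,
$p_l(S)\ge(k/n_t)^l$.
\end{proof}

The next lemma is a form of the standard fact that matched moments are hard to
distinguish through Gaussian noise; compare~\cite{WV}.

\begin{lemma}\label{le:smooth}
Let $N$ be large, $X\sim P_X\in\mathcal P_N$, $\|u\|=1$ and $\rho\Lambda^2\le\sqrt N$.
Let $Z\sim\matn(0,I_T)$ be independent of $X$. The densities of $\Lambda u^\top X+Z$ and
$\matn(0,(1+\rho\Lambda^2)I_T)$ differ by at most $Ke^{-N^{1/4}/3}$ everywhere. Their
total variation distance is at most $e^{-cN^{1/4}}$.
\end{lemma}
\begin{proof}
By Taylor's theorem, the two characteristic functions differ at $t$ by at most
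\[
2e^{-\|t\|^2/2}\min\big\{1,\ (\rho\Lambda^2\|t\|^2/2)^N/N!\big\}.
\]
The minimum is at most $e^{-N}$ when $\|t\|\le N^{1/8}$. Fourier inversion gives the
first claim. For the second, integrate over the ball of radius $\exp(N^{1/4}/(6T))$ and
use Chebyshev's inequality outside it.
\end{proof}

\begin{proposition}\label{pr:gap}
For all large $N$ we have $D_N-D^*\le KN^{-1/2}$. If $k=2$, then also
$D_N-D^*\ge N^{-K}$.
\end{proposition}
\begin{proof}
The lower bound is proved in the Appendix. For the upper bound we may assume
$n_t\le T$, because at fixed $\rho$ transposition preserves $D$, \eqref{eq:caid}
and the definition of $\mathcal P_N$.

Take $X\sim P_X\in\mathcal P_N$ and an independent Telatar input $G$. Let $t=N^{-1/2}$
and $X'=\sqrt{1-t}\,X+\sqrt t\,G$. Since $D$ is a quartic polynomial and $G$ is
symmetric, $\E[D(X')]\ge\E[D(X)]-Kt$. Apply Lemma~\ref{le:smooth} to
$u^\top X'/\sqrt{t\rho}$. It shows that on the ball $\|y\|^2\le N^{1/8}$, the density of
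$u^\top X'$ is at most $1+t$ times that of $\matn(0,\rho I_T)$.

Restrict the law of $X'$ to $\|X'\|^2\le N^{1/8}$ and divide it by $1+t$. As
$\E\|X'\|^{12}\le K$, this lowers the integral of $D$ by at most $Kt$. The image of the
resulting measure under $x\mapsto u^\top x$ is rotation invariant, does not depend on
$u$, and is dominated by $\matn(0,\rho I_T)$. The deficit is rotation invariant too, so
we can fill it by adding matrices $rS$ with a suitable measure on the radius $r$.
The result is a caid. Hence $D^*\ge\E[D(X)]-Kt$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exc}}\label{sec:excproof}

Here $q<0$. The bound $\Delta_n\ge\frac12\log n-K$ is Theorem~\ref{th:ach}.

For the upper bound take $N=\lfloor\sqrt{\log n}\rfloor$ and $w=w_0+\kappa\psi_N\ge v$.
By Lemmas~\ref{le:obs} and~\ref{le:dual}, $w$ is observable with $\nu=2N$ and
$\Gamma=(KN)^N=n^{o(1)}$. By Proposition~\ref{pr:gap},
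$TV_{\max}\le\bar w\le TV_{\max}+KN^{-1/2}$. Theorem~\ref{th:conv}(ii) gives
$\Delta_n\le K\sqrt{n/N}+n^{o(1)}$, as required.

Now let $k=2$ and $\E[\exp(\|H\|^\alpha)]<\infty$. By Proposition~\ref{pr:gap}, for
large $N$ there is $P_X\in\mathcal P_N$ with $\E[D(X)]\ge D^*+\frac12N^{-K}$. Thus
\begin{equation}\label{eq:gain}
v_X\ge TV_{\max}+cN^{-K}.
\end{equation}
These laws have $\E\|X\|^2=TP$ and bounded eighth moments. Also $\E[D(X)]\to D^*$ as
$N\to\infty$. By~\eqref{eq:p2}, $\Var(\|X\|^2)$ tends to its value under a maximizing
caid, which is positive. So Lemma~\ref{le:shell} applies with constants independent of $N$.

By Lemma~\ref{le:smooth}, the output law of one block is within total variation
distance $e^{-cN^{1/4}}+\PP[\rho\Lambda_1^2>\sqrt N]$ of $P^*$. Choose $N$ of the order of a
sufficiently large power of $\log n$. Then this distance is at most $n^{-3}$.

We finish with Feinstein's argument, in the form used for the $\kappa\beta$
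bound~\cite{PPV}. By~\eqref{eq:clt}, for $\gamma=nTC-q\sqrt{nv_X}-K$ we have
$W_{x^n}[i>\gamma]\ge1-\epsilon+n^{-1/2}$ on $F_n$. Select codewords from $F_n$ one at a
time. Give each the part of $\{i(x^n;\cdot)>\gamma\}$ not yet assigned, and continue while
some codeword gives its own set probability at least $1-\epsilon$.

Suppose that we stop with $M$ codewords, and let $\mathcal D$ be the union of their
sets. Then $W_{x^n}[\mathcal D]\ge n^{-1/2}$ for every $x^n\in F_n$. Averaging over
$P_X^n$ and using the total variation bound,
\[
Me^{-\gamma}\ge P^{*n}[\mathcal D]\ge n^{-1}-n^{-2}.
\]
By~\eqref{eq:gain}, $\Delta_n\ge c\sqrt n\,N^{-K}-\log n-O(1)$. Since $N$ is of the order
of a power of $\log n$, the theorem follows.\hfill$\square$

\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{th:conv} shows why a peak constraint is unnecessary. A
block of energy $E$ carries at most $O(\log n)$ additional nats, including the cost of
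naming its position, while it takes $\lambda E$ nats from the other blocks.

For dimensions with no full-rate orthogonal design, it was conjectured
in~\cite[Section VI-C]{CP} that truncating a larger design minimizes the dispersion.
Theorem~\ref{th:disp} shows that this is false over the class of all caids:
\[
\begin{array}{l|ccccc}
(n_t,T)&(2,3)&(2,5)&(3,3)&(5,5)&(7,7)\\\hline
\text{truncated design \cite[Table I]{CP}}&10&18&21&89&301\\
v^*(n_t,T)&12&20&27&125&343
\end{array}
\]
The input~\eqref{eq:frame} is not jointly Gaussian when $k\ge2$, so the results
of~\cite{CP} on jointly Gaussian inputs are unaffected. For rank-1 fading with
$n_t\le T$, the dispersion simplifies to
\[
V_{\min}=T\Var(C_H)+\frac12\bigg(1-\Big(\E\frac1{1+\rho\Lambda_1^2}\Big)^2\bigg),
\]
which has the form of the single-antenna formula of~\cite{PV}.

The open questions all lie in the exceptional regime. We have no closed form for
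$V_{\max}$ there. For $k=2$ we do not know the exact power of $\log n$ in $\Delta_n$.
For $k\ge3$, or for fading with very heavy tails, we do not know where $\Delta_n$ lies
between the first two bounds of Theorem~\ref{th:exc}.

\appendices
\section{Lower bound on the moment gap}

We prove that $D_N-D^*\ge N^{-K}$ when $k=2$. By scaling, take $\rho=1$. The idea is
that a small gap forces the intervals spanned by the two squared singular values to be
nested. The left endpoint must then move left as the right endpoint moves right,
and it cannot do so beyond zero. Nested mixtures of arcsine laws also arise in potential
theory~\cite{BR}; they suggested the argument, but we use no result from there.

Let $a\le b$ be the squared singular values of $x$, so $D(x)=(b-a)^2/2$. Let
$\omega_{a,b}$ be the law of $a\cos^2\varphi+b\sin^2\varphi$ for a uniform angle $\varphi$.
It is the law of the squared norm of $x$ contracted with a uniform unit vector
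on its two-dimensional side. Let $\mu$ be the law of $(a,b)$ under a caid attaining
$D^*$. By~\eqref{eq:caid},
\begin{equation}\label{eq:mix}
\int\omega_{a,b}\,d\mu=\chi^2_d .
\end{equation}
Both $p_l(x)$ and $\int y^l\,d\omega_{a,b}$ are constant multiples of the average of
$(u^\top xu')^{2l}$ over unit vectors. Hence $\psi_N(x)=\int h\,d\omega_{a,b}$, with $h$
as in~\eqref{eq:h}. By Lemma~\ref{le:dual}, the polynomial
\[
\Psi(a,b)=\int h\,d\omega_{a,b}-\tfrac12(b-a)^2
\]
is nonnegative for $0\le a\le b$, and $\int\Psi\,d\mu=D_N-D^*$.

\emph{Step 1: a rectangle inequality.}
Integration by parts in $\varphi$ shows that $G(a,b)=\int h\,d\omega_{a,b}$ satisfies the
Euler--Poisson--Darboux equation $G_b-G_a=2(b-a)G_{ab}$. Put $\Theta=\sqrt{b-a}\,\Psi$.
Then for $0\le a<b$,
\[
\Theta_{ab}=\frac{\Psi}{4(b-a)^{3/2}}+2\sqrt{b-a}\ \ge\ 2\sqrt{b-a}.
\]
Integrate over $(\alpha,\beta)\in[a,a']\times[b,b']$, using
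$\sqrt{\beta-\alpha}\ge(\beta-\alpha)/\sqrt{b'-a}$. For $0\le a\le a'\le b\le b'$ we obtain
\begin{equation}\label{eq:rect}
\Theta(a,b)+\Theta(a',b')\ge\Theta(a,b')+\Theta(a',b)+(a'-a)(b'-b)\sqrt{b'-a}.
\end{equation}
The case $a'=b$ follows by continuity.

\emph{Step 2: tight intervals.}
Let $\tau_1=N^{-30}$, $\tau_2=N^{-20}$ and $t=N^{-A}$, with $A\ge40$ to be fixed.
Suppose, for a contradiction, that $N$ is large and $D_N-D^*\le t^4$. Call
$[a,b]$ \emph{tight} if $a\ge t$ and $\Psi(a,b)\le t^3$.

The law $\omega_{a,b}$ gives mass at least $1/2$ to $[b/2,\infty)$. If $a\le t\le B$ and
$b\le B$, it gives mass at least $\frac2\pi\sqrt{t/B}$ to $[0,2t]$. So~\eqref{eq:mix} and
Markov's inequality for $\Psi$ give, for $B\ge1$,
\begin{equation}\label{eq:tails}
\mu[b>B]\le Ke^{-B/8},\qquad \mu[b\le B,\ [a,b]\text{ not tight}]\le t+K\sqrt{tB}.
\end{equation}
By~\eqref{eq:mix} again, the intervals $[a,b]$ that meet a given subinterval of $[0,B]$ of
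length $\tau_1$ have $\mu$-measure at least $c\tau_1^{d/2}e^{-B/2}$. We can therefore choose
constants $1=A_0<A_1<A_2<A_3$ in turn, and then $A$, so that the following holds for
$B_j=A_j\log N$ and $j=0,1,2$:
\begin{quote}
(C) Every subinterval of $[0,B_j+1]$ of length $\tau_1$ meets a tight interval
contained in $[0,B_{j+1}]$.
\end{quote}
Since $D^*>0$, there is a constant $\ell>0$ with $\mu[b-a\ge\ell]>0$.
By~\eqref{eq:tails}, some tight interval in $[0,B_0]$ has length at least $\ell$.

\emph{Step 3: bounds on derivatives.}
A nonnegative trigonometric polynomial of degree $N$ is at most $2N+1$ times its mean.
Since $h\ge0$, it follows that $h\le(2N+1)(B_3^2/2+1)$ on every tight interval in
$[0,B_3]$. By (C), the points of $[0,B_2]$ lying in such intervals form a $\tau_1$-net.

The Markov brothers' inequality gives $\max|p'|\le N^2\max|p|$ on $[0,B_2]$ for every
polynomial $p$ of degree at most $N$. Applied to $h$ and the net, it gives $h\le N^2$ on
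$[0,B_2]$, and then $|h'|\le N^4$ and $|h''|\le N^6$. So $\Psi$ and its partial
derivatives of order at most two are bounded by $N^7$ for $0\le a\le b\le B_2$.

\emph{Step 4: tight intervals neither cross nor touch.}
Let $[a_1,b_1]$ and $[a,b]$ be tight intervals in $[0,B_2]$ with $b_1-a_1\ge\ell$, and let
$\tau\in\{\tau_1,\tau_2\}$. We claim that
\begin{align}
b\ge b_1+\tau,\quad a\le b_1+2\tau\quad&\Longrightarrow\quad a\le a_1+t,\label{eq:right}\\
a\le a_1-\tau,\quad b\ge a_1-2\tau\quad&\Longrightarrow\quad b\ge b_1-t.\label{eq:left}
\end{align}
Assume the hypotheses of~\eqref{eq:right}. If $a_1+t<a\le b_1$, then~\eqref{eq:rect} for
the points $a_1,a,b_1,b$ gives $2t^3\ge t\tau$, which is false.

If $a>b_1$, then Step 3 gives $\Psi(b_1,b)\le3\tau N^7$. Now~\eqref{eq:rect} for the points
$a_1,b_1,b_1,b$ gives
\[
\sqrt{B_2}\,t^3+3\tau N^7\sqrt{b-b_1}\ge\ell^{3/2}(b-b_1).
\]
Dividing by $b-b_1\ge\tau$ yields $\sqrt{B_2}\,t^3/\tau+3\sqrt\tau\,N^7\ge\ell^{3/2}$,
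which is false for large $N$. This proves~\eqref{eq:right}. The proof of~\eqref{eq:left}
is its mirror image, since~\eqref{eq:rect} is symmetric under reflection.

\emph{Step 5: the contradiction.}
The tight intervals in $[0,B_1]$ of length at least $\ell$ form a nonempty compact set.
Choose one, $[a_1,b_1]$, with $a_1$ smallest. By Step 2, $a_1\le B_0$.

Suppose $a_1\ge2\tau_1$. By (C), some tight $[a,b]\subset[0,B_1]$ meets
$[a_1-2\tau_1,a_1-\tau_1]$. By~\eqref{eq:left} its length is at least
$\ell+\tau_1-t\ge\ell$, contradicting the choice of $a_1$. Hence $a_1<2\tau_1$.

By (C) again, some tight $[a,b]\subset[0,B_2]$ meets $[b_1+\tau_2,b_1+2\tau_2]$.
By tightness and~\eqref{eq:right}, $t\le a\le a_1+t\le3\tau_1$. Write
$\vartheta(y)=\Theta(y,b_1)$. Inequality~\eqref{eq:rect} for the points $a-t,a,b_1,b$ gives
\[
\vartheta(a)-\vartheta(a-t)\le\sqrt{B_2}\,t^3-t\tau_2\sqrt\ell .
\]
On the other hand, $[a_1,b_1]$ is tight and $\vartheta\ge0$, so
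\[
\vartheta(a_1+t)-\vartheta(a_1)\ge-\sqrt{B_2}\,t^3 .
\]
By the mean value theorem, $\vartheta'$ varies by at least
$\tau_2\sqrt\ell-2\sqrt{B_2}\,t^2\ge cN^{-20}$ on $[0,3\tau_1]$. But on this interval
$b_1-y\ge\ell/2$, so Step 3 gives $|\vartheta''|\le N^8$. The variation is therefore at most
$3N^{-22}$, a contradiction. Hence $D_N-D^*>N^{-4A}$ for all large $N$.\hfill$\square$

\end{document}
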